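\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\newtheorem*{que*}{Question}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Wedges and the Gaussian Brunn-Minkowski Inequality]{A Note on Wedges and the Gaussian Brunn-Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex set, Gaussian measure, Brunn-Minkowski inequality, (B) conjecture}
\subjclass[2020]{Primary 52A40; Secondary 60E15}

\begin{document}

\begin{abstract}
We give a short proof of the result of Nayar and Tkocz that the Gaussian Brunn-Minkowski inequality and the (B) property can fail for convex sets containing the origin.
\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec:intro}

Denote by $\gamma_n$ the standard Gaussian measure on $\R^n$, whose density is
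\[
  (2\pi)^{-n/2}e^{-|x|^2/2}.
\]
It is natural to look for classes of sets on which $\gamma_n$ obeys the same Brunn-Minkowski inequality as volume does. One candidate was proposed in 2010.

\begin{que*}[R. Gardner and A. Zvavitch, \cite{GZ}]
Suppose that each of two closed convex sets $A,B\subset\R^n$ contains the origin. Must the inequality
\begin{equation}\label{eq.GBM}\tag{GBM}
  \gamma_n(\lambda A+(1-\lambda)B)^{1/n}\geq\lambda\gamma_n(A)^{1/n}+(1-\lambda)\gamma_n(B)^{1/n}
\end{equation}
hold for all $\lambda\in(0,1)$?
\end{que*}

P. Nayar and T. Tkocz \cite{NT} gave a negative answer, using a planar wedge and its translate. For origin-symmetric sets the answer is positive \cite{EM}. G. Xiong and K.-W. Yang \cite{XY} extended the counter-example to cones in $\R^n$, and Yang \cite{Y} showed that these cones determine the best exponent which can replace $1/n$.

The (B) conjecture of W. Banaszczyk, proved in \cite{CFM}, says that
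\begin{equation}\label{eq.fun}
  t\mapsto\ln\gamma_n(e^tK)
\end{equation}
is concave on $\R$ whenever $K$ is convex and origin-symmetric. The example of \cite{NT} shows that here too it is not enough for $K$ to contain the origin; this observation is credited there to Gardner and Zvavitch.

We reprove both results of \cite{NT}. Namely, we show that \emph{there are closed convex sets $A,B\subset\R^2$ containing the origin such that \eqref{eq.GBM} fails for every $\lambda\in(0,1)$ and the function \eqref{eq.fun} is not concave for $K=B$.}

The idea of translating a wedge and looking at the second-order behaviour of its measure is taken from \cite{NT}. In \cite{NT} and \cite{XY} the cone moves along its axis and the shift appears in an integrand. One then expands the integral, evaluates the Gaussian integrals that arise as coefficients, expands a power of the result, and lets the aperture become small. We move a wedge along one of its \emph{sides} and slice it parallel to the other. The shift then appears only as a limit of integration, so no integral has to be expanded or evaluated, and the Question comes down to $\sqrt3>3/2$. The statement about \eqref{eq.fun} needs no calculation.

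Throughout, we write
\[
  \varphi(x)=\frac{1}{\sqrt{2\pi}}e^{-x^2/2},\qquad \Phi(x)=\int_{-\infty}^x\varphi(s)\,\dd s.
\]
The integral \eqref{eq.f} below is classical: up to a factor of $2$ it is a skew-normal distribution function, see \cite{Az}.

\section{Counter-examples}\label{sec:counter-examples}

For $t\in\R$ put
\[
  K_t=\{(x,y)\in\R^2 \;|\; x\leq t,\ y\leq\sqrt3\,x\}=K_0+t\,(1,\sqrt3).
\]
This is a closed convex wedge of angle $\pi/6$, and it contains the origin when $t\geq0$. We shall take $A=K_0$ and $B=K_\e$ with a small $\e>0$. Since $K_0$ is convex, $\lambda A+(1-\lambda)B=K_{(1-\lambda)\e}$.

By Fubini's theorem,
\begin{equation}\label{eq.f}
  f(t):=\gamma_2(K_t)=\int_{-\infty}^t\varphi(x)\Phi(\sqrt3\,x)\,\dd x,
\end{equation}
so $f$ is smooth and $f'(t)=\varphi(t)\Phi(\sqrt3\,t)$. The rotation invariance of $\gamma_2$, together with $\Phi(0)=1/2$ and $\varphi'(0)=0$, gives
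\[
  f(0)=\frac1{12},\qquad f'(0)=\frac{\varphi(0)}{2},\qquad f''(0)=\sqrt3\,\varphi(0)^2.
\]
Hence at $t=0$ we have
\[
  4f^{3/2}\,(\sqrt f\,)''=2ff''-(f')^2=\frac{\varphi(0)^2}{6}\Big(\sqrt3-\frac32\Big)>0.
\]
Thus $\sqrt f$ is strictly convex on some interval $[0,\e]$, and so
\[
  \sqrt{f((1-\lambda)\e)}<\lambda\sqrt{f(0)}+(1-\lambda)\sqrt{f(\e)}\qquad\text{for all }\lambda\in(0,1).
\]
This is the negation of \eqref{eq.GBM} for $A$ and $B$.

It remains to consider the dilates of $B$. As $e^tB=K_{\e e^t}$, the function $\ln\gamma_2(e^tB)=\ln f(\e e^t)$ is strictly increasing in $t$ and bounded below by $\ln(1/12)$. A concave function on $\R$ which is bounded below is constant, so this function is not concave.\qed

\begin{remark*}
The last argument applies equally to any half-space with the origin in its interior, since all its dilates have measure at least $1/2$. This gives the failure of the (B) property in every dimension, including $n=1$, which was also noted in \cite{NT}.
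\end{remark*}

\begin{remark*}
The same three values recover the original examples. Replace $\sqrt3$ by $\cot\theta$, where $0<\theta<\pi/2$, so that $K_t$ has angle $\theta$. Then $f(0)=\theta/(2\pi)$, $f'(0)=\varphi(0)/2$ and $f''(0)=\varphi(0)^2\cot\theta$. For $p>0$ it follows that $(f^p)''(0)>0$ exactly when
\[
  p>1-\frac2\pi\,\theta\cot\theta.
\]
For $p=1/2$ this means $\theta<\pi/4$. The set $\{y\geq|x|\tan\alpha-\e\}$ of \cite{NT} is cut by its axis into two orthogonal images of $K_{\e\sin\theta}$ with $\theta=\pi/2-\alpha$, so its measure is $2f(\e\sin\theta)$. It therefore gives a counter-example for every $\alpha\in(\pi/4,\pi/2)$ and all small $\e>0$. Letting $\theta\to0$ rules out every exponent $p>1-2/\pi$, which is the sharp planar threshold of \cite{Y}.
\end{remark*}

\begin{remark*}
To see that \eqref{eq.GBM} fails for every $n\geq2$, as is known from \cite{XY}, return to the angle $\pi/6$ and use $K_t\times(-\infty,3t/2]^{n-2}$ in place of $K_t$. The $n$-th root of the measure of this set is a positive constant times $u^{2/n}v^{1-2/n}$, where $u=\sqrt{12f}$ and $v(t)=2\Phi(3t/2)$. At $t=0$ we have $u=v=1$, $u'=v'=3\varphi(0)$ and $v''=0$. Hence $(u^{2/n}v^{1-2/n})''(0)=\frac2n u''(0)>0$, and we conclude as before.
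\end{remark*}

\end{document}
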